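# Irreversibility of symbolic time series: a no-go theorem for every alphabet and rigidity of the logistic map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Symbolizing a time series can erase its arrow of time. Arola-Fernández and Lacasa proved that binary series are reversible on words of length $m<4$, and observed that the fully chaotic logistic map becomes reversible under its standard symbolization. We determine the full extent of both effects. First, we extend the no-go theorem to every alphabet: $k$ symbols detect irreversibility on words shorter than an explicit length $\ell(k)$ only if $k-1$ symbols already do. The binary theorem is the case $\ell(2)=4$. We prove that there is no further obstruction, which classifies all possible trade-offs between alphabet size and word length. In particular, for every $k$ there is an irreversible process whose $k$-symbol versions are all exactly i.i.d. Second, we prove that among all logistic maps with an invariant density, the standard binary symbolization is reversible only at $r=4$.

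## I. Introduction

A stationary time series is time irreversible (TI) when its statistics change if it is read backwards. This property is a signature of dissipation [1] and a common diagnostic in physiology, economics and nonlinear dynamics [2]. A simple test is to symbolize the series and compare the frequency of each word with that of its mirror image [3]. The practitioner must then choose an alphabet size, a partition and a word length, and each choice can produce a false negative.

Arola-Fernández and Lacasa [4] identified two such false negatives. Their main result is a no-go theorem: no binary series is irreversible on words of length $m<4$. They recommend three or more symbols as a remedy. They also noted that the logistic map $x\mapsto rx(1-x)$ at $r=4$ has a reversible binary symbolic dynamics. For other chaotic parameters their evidence is numerical, and the measured irreversibility is sometimes negligible.

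Related work has studied the reversibility of hidden Markov processes [5], with explicit criteria for three hidden states [6]. More recent papers search for the coarse-graining of a given system that retains the most irreversibility [7], or count the readings needed to summarize the evidence in an entire trajectory [8]. To our knowledge, two questions raised by [4] have remained open. Which alphabets and word lengths are enough for an arbitrary process? And is $r=4$ the only logistic map whose arrow of time disappears? We answer both.

Section II fixes the notation. Section III proves the no-go theorem for all alphabets (Theorem 1) and shows that it is complete (Theorem 2). Section IV proves that $r=4$ is unique among parameters with an invariant density (Theorem 3). Section V collects the practical conclusions.

## II. Preamble: notation and definitions

Let $X=(X_t)_{t\in\mathbb Z}$ be a real-valued stationary process. A *$k$-symbolization* is a measurable map $\phi:\mathbb R\to\{1,\dots,k\}$, not necessarily onto, applied at every time. For a word $w$ of length $|w|=m$ we write
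$$p(w)=\Pr[\phi(X_1)\cdots\phi(X_m)=w],$$
and $\tilde w$ denotes $w$ read backwards. For ergodic processes, $p(w)$ is the limiting frequency of $w$ along a typical trajectory.

**Definition** ($m$-irreversibility [4]). *A symbolization is $m$-irreversible if $p(w)\ne p(\tilde w)$ for some word of length $m$, and $m$-reversible otherwise. It is reversible if it is $m$-reversible for all $m$.*

By stationarity, $m$-irreversibility implies $(m+1)$-irreversibility. We call $X$ itself $m$-irreversible if $(X_1,\dots,X_m)$ and $(X_m,\dots,X_1)$ have different laws. Laws are determined by their values on rectangles, so this holds exactly when some finite symbolization is $m$-irreversible.

**Definition** (irreversibility profile). *Let $m_k(X)$ be the least $m$ for which some $k$-symbolization of $X$ is $m$-irreversible, or $\infty$ if there is none. The profile of $X$ is the sequence $(m_k(X))_{k\ge1}$.*

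A profile is nonincreasing and starts with $m_1=\infty$. The no-go theorem of [4] says that $m_2\ge4$.

## III. Sources of false negatives: alphabet size and word length

### A. No-go theorem on TI: the $k$-th symbol does not help for $m<\ell(k)$

**Definition** (critical length). *Set $\ell(2)=4$, and for $k\ge3$ set*
$$\ell(k)=\begin{cases}k-1,&k\equiv0,3\pmod 4,\\ k,&k\equiv1,2\pmod 4.\end{cases}$$

Thus $\ell(k)=4,2,3,5,6,6,7,9$ for $k=2,\dots,9$.

**Theorem 1** (no-go). *Let $k\ge2$ and $m<\ell(k)$. If every $(k-1)$-symbolization of $X$ is $m$-reversible, then so is every $k$-symbolization.*

*Proof –* The case $k=2$ is the theorem of [4]. With letters $0,1$, stationarity gives
$$p(01)=p(0)-p(00)=p(10),\qquad p(001)=p(00)-p(000)=p(100),$$
and likewise $p(011)=p(110)$. All other words of length at most three are palindromes.

Let $k\ge3$. Fix a $k$-symbolization and put $\Delta(w)=p(w)-p(\tilde w)$ for $|w|=m$. Merging any two letters produces a $(k-1)$-symbolization, which is $m$-reversible. If $w$ omits two letters, merging those two shows that $\Delta(w)=0$. This settles $m\le k-2$.

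The remaining case is $m=k-1$ with $m\equiv0,1\pmod4$. A word with a repeated letter omits two letters, so $\Delta$ vanishes on it. Suppose the letters of $w$ are distinct, and let $w'$ be obtained by exchanging two of them. When we merge these two letters, four words become identified: $w$, $w'$ and two words with a repeated letter. Hence $\Delta(w)+\Delta(w')=0$.

Reversal is a product of $\lfloor m/2\rfloor$ exchanges, which is an even number here. So $\Delta(\tilde w)=\Delta(w)$. By definition $\Delta(\tilde w)=-\Delta(w)$, and therefore $\Delta(w)=0$. $\square$

### B. Beyond the no-go theorem: there is no other obstruction

Theorem 1 says that a profile can drop at $k$ only to a value of at least $\ell(k)$. To prove the converse, we need a correlation that $k$ symbols can see and $k-1$ symbols cannot. Determinants provide one, as in the Capelli identities of invariant theory [9]. Below, a *grid cell* is a product of intervals of the form $[(i-1)/k,i/k)$.

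**Lemma 1** (invisible blocks). *Let $k\ge2$ and $m\ge\ell(k)$. There is a function $h:[0,1)^m\to[-1,1]$, constant on grid cells, with the following properties.*

1. *The integral of $h$ over $x_1$ alone vanishes, and so does its integral over $x_m$ alone.*
2. *$\int_{A_1\times\dots\times A_m}h=0$ whenever all the $A_j$ belong to one measurable partition of $[0,1)$ into at most $k-1$ sets.*
3. *$h$ differs from its reversal $\tilde h(x_1,\dots,x_m)=h(x_m,\dots,x_1)$.*

*Proof –* Put $d=k-1$ and $e_i=\mathbf 1_{[(i-1)/k,\,i/k)}-1/k$ for $1\le i\le d$. These functions are linearly independent and have mean zero.

For $k=2$ take $h=e_1(x_1)e_1(x_2)e_1(x_m)$. Properties 1 and 2 are immediate. Property 3 holds because $m\ge4$ gives $m-1\ne2$.

For $k\ge3$ we have $m\ge d\ge2$. Choose the positions $(t_1,\dots,t_d)=(1,2,\dots,d-1,m)$, and let $h$ be a small positive multiple of
$$\det\big[e_i(x_{t_j})\big]_{i,j=1}^d .$$
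It is nonzero by linear independence. By multilinearity it has mean zero in each $x_{t_j}$, which gives property 1.

For property 2, let $v(A)=\int_A(e_1,\dots,e_d)\,dx$. The integral in question is a multiple of $\det[v(A_{t_1}),\dots,v(A_{t_d})]$. The partition has at most $d$ members, and their vectors $v(A)$ sum to zero. These vectors span a space of dimension at most $d-1$, so the determinant vanishes.

For property 3, suppose first that $d=2$ or $m=d$. Time reversal then reverses the order of the columns, so $\tilde h=(-1)^{\lfloor d/2\rfloor}h$. The sign is negative for $d=2$. It is also negative for $m=d$, because $m\ge\ell(k)$ then forces $d\equiv2,3\pmod4$. In the remaining case $m>d\ge3$, the function $h$ depends on $x_2$ and not on $x_{m-1}$, so $\tilde h\ne h$. $\square$

We now place these blocks at random along the time axis. Hiding dependence inside independent blocks is a familiar source of counterexamples; see for instance [10].

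**Theorem 2** (classification of profiles). *A sequence $(m_k)_{k\ge1}$ in $\{1,2,\dots,\infty\}$ is the profile of a stationary process if and only if it is nonincreasing, $m_1=\infty$, and*
$$m_k<m_{k-1}\ \Longrightarrow\ m_k\ge\ell(k).\tag{1}$$
*The process can be chosen to be a function of a finite, irreducible, aperiodic Markov chain, in such a way that under every $k$-symbolization fewer than $m_k$ consecutive symbols are always independent.*

*Proof –* Necessity is Theorem 1. For sufficiency, call $k$ a *drop* if $m_k<m_{k-1}$. There are finitely many drops.

For each drop $j$, define a tile of type $j$. It has length $m_j$ and carries a random vector in $[0,1)^{m_j}$ with density $1+h_j$, where $h_j$ comes from Lemma 1 with parameters $(j,m_j)$. Add a plain tile of length one, carrying a uniform variable. Cover $\mathbb Z$ with consecutive tiles whose types are independent and equally likely, using the stationary version of this renewal process. Fill the tiles independently. This defines a stationary process $X$.

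Fix a $k$-symbolization and a finite $m\le m_k$. Condition on the tiling and consider the window $\{1,\dots,m\}$. Distinct tiles contribute independently, and a non-plain tile meeting the window falls into one of three cases.

- It is not contained in the window. Then its first or last site lies outside, and by property 1 its entries in the window are i.i.d. uniform.
- It is contained in the window and has type $j>k$. By property 2, its symbols have the same law as those of i.i.d. uniform variables.
- It is contained in the window and has type $j\le k$. Since $m_j\ge m_k\ge m$, this requires $m=m_k=m_j$, and the tile is the whole window.

For $m<m_k$ the last case is impossible. The $m$ symbols are then i.i.d., and so $m_k(X)\ge m_k$.

Now let $k$ be a drop, $m=m_k$ and $\phi(x)=1+\lfloor kx\rfloor$. Only type $k$ can occur in the last case, so
$$p(w)=k^{-m}\big(1+\theta\,h_k(w)\big).$$
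Here $\theta>0$ is the probability that the window is a tile of type $k$, and $h_k(w)$ is the value of $h_k$ on the grid cell coded by $w$. By property 3 this law is irreversible. Hence $m_k(X)=m_k$ at every drop, and by monotonicity at every $k$.

Finally, replace $X_t$ by $\lfloor QX_t\rfloor$, where $Q$ is the product of the drops. Every symbolization of the new process is one of $X$, and the detecting symbolizations remain available. The profile is therefore unchanged. The new process is a function of the finite irreducible Markov chain that records the current tile's type, its discretized content and the position within it. The plain tile makes this chain aperiodic. $\square$

**Corollary** (how many symbols are needed). *For $m\ge2$ let*
$$\kappa(m)=\begin{cases}m+1,&m\equiv2,3\pmod4,\\ m,&m\equiv0,1\pmod4.\end{cases}$$
*Every $m$-irreversible process has an $m$-irreversible symbolization with $\kappa(m)$ symbols. There is an $m$-irreversible process all of whose symbolizations with fewer symbols are i.i.d.*

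*Proof –* Some finite symbolization is $m$-irreversible. Since $m<\ell(k)$ for all $k>\kappa(m)$, Theorem 1 lowers the alphabet size one step at a time to $\kappa(m)$. Conversely, $\ell(\kappa(m))\le m$. So Theorem 2 applies to the profile with a single drop, at $k=\kappa(m)$, to the value $m$. $\square$

### C. Further remarks

A single drop at $k+1$ gives an irreversible process on $k+1$ letters whose $k$-symbolizations are all i.i.d. Longer words or more data cannot reveal this irreversibility. Memoryless noisy symbolizations cannot reveal it either, since the proof of property 2 works for any partition of unity.

The smallest example lives on $\mathbb Z_3$. Its tile of length two is $(x,y)$, where $x$ is uniform, $y=x+1$ with probability $2/3$, and $y=x$ otherwise. The pair circulates in one direction, yet merging any two letters makes its entries independent.

## IV. Irreversibility from symbolic dynamics: only $r=4$ is reversible

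We now fix the partition and vary the dynamics. Let $f(x)=rx(1-x)$ with $0<r\le4$, and put $c=1/2$, $I_0=[0,c]$ and $I_1=[c,1]$. The *itinerary* of a point lists the intervals that its orbit visits. It is unique unless the orbit hits $c$.

For a word $w$, the *cylinder* $I_w$ is the closed interval of points having an itinerary that starts with $w$. It may be degenerate or empty. We write $D_w=f^{|w|}(I_w)$, and $g_w:D_w\to I_w$ for the inverse branch, so that $g_{uv}=g_u\circ g_v$. Lebesgue measure is denoted by $|\cdot|$.

**Definition** (stochastic parameter). *The parameter $r$ is stochastic if $f$ preserves a probability measure $\mu$ with a density $\rho$. Its binary symbolic dynamics is then given by $p(w)=\mu(I_w)$.*

Stochastic parameters have positive Lebesgue measure [11], and almost every parameter without an attracting cycle is stochastic [12]. For such parameters we use the following standard facts [13,14].

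- **(F1)** All periodic orbits are repelling. The maximal length of the cylinders $I_w$ tends to zero as $|w|\to\infty$.
- **(F2)** The measure $\mu$ is unique and ergodic, and has entropy $h_\mu>0$.
- **(F3)** Its support $\Lambda$ is a union of $\nu$ nondegenerate closed intervals $\Lambda_i$ with disjoint interiors, cyclically permuted by $f$. Every nondegenerate interval $V\subset\Lambda_i$ satisfies $f^{n\nu}(V)=\Lambda_i$ for all large $n$. In particular, periodic points are dense in $\Lambda$.

We will show that reversibility forces a periodic orbit and its mirror image to have the same multiplier, and then that this symmetry forces $r=4$. The density $\rho$ can be unbounded on every subinterval of $\Lambda$, so the first step needs some care.

### A. Word probabilities and multipliers

For $|I_u|>0$, define on the interior of $D_u$
$$\rho_u=(\rho\circ g_u)\,|g_u'|,\qquad \psi_u=|g_u'|/|I_u|,$$
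and set both equal to zero elsewhere. For $|I_u|=0$ set both equal to zero. Then $\int_{I_v}\rho_u=p(uv)$, and invariance gives $\sum_{|u|=n}\rho_u=\rho$. For nondegenerate $I_u$, the function $\psi_u$ is a probability density.

The next lemma collects estimates in the spirit of Ledrappier [15] and Keller [16]. Part (c) is known, and we include a short derivation.

**Lemma 2** (cylinder densities).

*(a) If $x\in D_u$ is at distance at least $\delta$ from both endpoints of $D_u$, then $\psi_u(x)\le1/(2\delta)$. Moreover, $\psi_u\ge\delta^2\psi_u(x)$ throughout the interior of $D_u$.*

*(b) $\varepsilon_n:=\sum_{|u|=n}\|\rho_u-p(u)\psi_u\|_{L^1}$ tends to zero.*

*(c) $\rho$ is bounded below by a positive constant almost everywhere on $\Lambda$.*

*Proof –* (a) The map $f$ has negative Schwarzian derivative, so $g_u$ has positive Schwarzian derivative. Hence $\psi_u^{-1/2}$ is concave and $\psi_u$ is convex on the interior of $D_u$. By convexity, $\psi_u(x)$ is at most its average over $[x-\delta,x+\delta]$, which gives the first bound. Since $|D_u|\le1$, concavity and positivity give $\psi_u(x)^{-1/2}\ge\delta\,\psi_u(y)^{-1/2}$ for every interior $y$. This is the second bound.

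(b) After a change of variables, $\varepsilon_n$ is the $L^1$ distance between $\rho$ and its averages over the cylinders of words of length $n$. It tends to zero by (F1).

(c) Choose $l$ with $lh_\mu>\log4$, and consider the probability vectors $q_u=(\int_{I_v}\psi_u)_{|v|=l}$. The partition is generating by (F1), so the conditional entropy of $l$ symbols given the previous $n$ is at least $lh_\mu$. By (b) and uniform continuity of entropy,
$$\liminf_{n\to\infty}\sum_{|u|=n}p(u)H(q_u)>\log4,$$
where $H$ is Shannon entropy. Hence there is $\eta>0$ such that, for all large $n$, the words $u$ for which $q_u$ has five entries of size at least $\eta$ have total probability at least $\eta$.

For such a word, $D_u$ contains the middle three of those five cylinders. The central one contains a point where $\psi_u\ge\eta$. That point is at distance at least $\delta$ from the endpoints of $D_u$, where $\delta$ is the least positive value of $|I_v|$ with $|v|=l$. By (a), $\psi_u\ge\delta^2\eta$ on the central cylinder.

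Along a subsequence of $n$, one fixed cylinder is central for a set of words of probability at least $2^{-l}\eta$. Since $\sum_u p(u)\psi_u\to\rho$ in $L^1$, we get $\rho\ge2^{-l}\delta^2\eta^2$ almost everywhere on that cylinder. Finitely many of its images cover $\Lambda$ by (F3), and invariance gives $\rho(f(x))\ge\rho(x)/4$ almost everywhere. This proves (c). $\square$

Suppose now that the symbolic dynamics is reversible. Let $w$ be a nonempty word with $p(w^N)>0$ for all $N$. The cylinders $I_{w^N}$ shrink to a periodic point $x_w\in\Lambda$, with multiplier
$$\lambda_w=(f^{|w|})'(x_w).$$
Every periodic point of $\Lambda$ arises in this way. By reversibility, $x_{\tilde w}$ and $\lambda_{\tilde w}$ are also defined.

**Definition** (good word). *Such a word $w$ is good if the orbits of $x_w$ and $x_{\tilde w}$ contain no endpoint of any $\Lambda_i$ and no point of the forward orbit of $c$.*

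Only finitely many periodic orbits in $\Lambda$ come from words that are not good.

**Lemma 3** (mirror orbits). *If the symbolic dynamics is reversible, then $\lambda_w=\lambda_{\tilde w}$ for every good word $w$.*

*Proof –* Both multipliers have sign $(-1)^{\#\{j:\,w_j=1\}}$. By symmetry it suffices to prove $|\lambda_w|\le|\lambda_{\tilde w}|$. Below, $C$ denotes positive constants independent of $N$, $n$ and $u$.

*Lower bound.* Take a small interval $V\subset\Lambda_i$ centered at $x_{\tilde w}$, which $g_{\tilde w}$ smoothly contracts into itself. Bounded distortion gives $|(g_{\tilde w}^N)'|\ge C^{-1}|\lambda_{\tilde w}|^{-N}$ on $V$.

Choose three subintervals of $V$ lying in the interiors of different cylinders of a common word length. By (F3), a large iterate $f^j$ maps each of them onto $\Lambda_i$. All but finitely many points of $\Lambda_i$ therefore have a noncritical preimage in the interior of each. This gives an interval $J$ and three distinct words $v_1,v_2,v_3$ of length $j$ such that each $g_{\tilde v_s}$ maps $J$ into $V$.

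Put $z_s=v_sw^N$, so that $\tilde z_s=\tilde w^N\tilde v_s$. For any word $u$, the set $g_{\tilde z_s}(J\cap I_{\tilde u})$ lies in $\Lambda\cap I_{\tilde z_s\tilde u}$. Reversibility and Lemma 2(c) give
$$p(uz_s)=p(\tilde z_s\tilde u)\ge C^{-1}|\lambda_{\tilde w}|^{-N}\,|J\cap I_{\tilde u}|.\tag{2}$$
The same argument with $u$ empty gives $p(z_s)>0$.

*Upper bound.* As $N\to\infty$, the cylinder $I_{z_s}$ shrinks to a point $y_s$ with $f^j(y_s)=x_w$. Since $w$ is good, the orbit of $y_s$ avoids $c$. So the three points $y_s$ are distinct, and $f^j$ is a local diffeomorphism at each of them. Bounded distortion of the iterates of $g_w$ near $x_w$ now gives
$$|I_{z_s}|\le C|\lambda_w|^{-N}.$$
There is also a fixed $\delta>0$ such that, for large $N$, the three intervals $I_{z_s}$ are more than $2\delta$ apart.

Each endpoint of $D_u$ is within $\delta$ of at most one of these intervals. For every $u$ we can therefore choose $s(u)$ so that $I_{z_{s(u)}}$ is at distance at least $\delta$ from both endpoints. For degenerate $I_u$ the choice is arbitrary. Lemma 2(a,b) yields
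$$\sum_{|u|=n}p(uz_{s(u)})\le\varepsilon_n+\frac{\max_s|I_{z_s}|}{2\delta}\le\varepsilon_n+C|\lambda_w|^{-N}.\tag{3}$$

*Comparison.* Sum (2) over all words $u$ of length $n$, with $s=s(u)$, and use $\sum_u|J\cap I_{\tilde u}|=|J|$. Comparing with (3) and letting $n\to\infty$ gives $|\lambda_{\tilde w}|^{-N}\le C|\lambda_w|^{-N}$ for all large $N$. Hence $|\lambda_w|\le|\lambda_{\tilde w}|$. $\square$

### B. Rigidity of the multiplier symmetry

For a holomorphic germ $B$ at $0$ and small $t_1,t_2,t_3$, the system
$$z_1=t_1B(z_2),\qquad z_2=t_2B(z_3),\qquad z_3=t_3B(z_1)\tag{4}$$
has a unique small solution, holomorphic in $(t_1,t_2,t_3)$. Define
$$M_B(t_1,t_2,t_3)=B'(z_1)B'(z_2)B'(z_3).$$

**Lemma 4** (mirror symmetry forces a Möbius map). *Let $B$ and $\tilde B$ be holomorphic germs with real Taylor coefficients, with $B(0)=\tilde B(0)=1$ and $\beta:=B'(0)\ne0$. If*
$$M_B(t_1,t_2,t_3)=M_{\tilde B}(t_1,t_3,t_2)$$
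*near the origin, then $B(z)=1+\beta z/(1-\sigma z)$ for some real $\sigma$.*

*Proof –* At $(t_1,t_2,t_3)=(0,s,t)$, system (4) gives $z_1=0$, $z_3=t$ and $z_2=sB(t)$. The hypothesis becomes
$$\beta\,B'(t)\,B'(sB(t))=\tilde B'(0)\,\tilde B'(s)\,\tilde B'(t\tilde B(s)).$$
Setting $s=t=0$ gives $\beta^3=\tilde B'(0)^3$, so $\tilde B'(0)=\beta$. Setting $s=0$ then gives $B'=\tilde B'$, so $B=\tilde B$. Thus
$$B'(t)\,B'(sB(t))=B'(s)\,B'(tB(s)).$$
Differentiating in $s$ at $s=0$ yields
$$\beta^2\,t\,B''(t)=B''(0)\,B'(t)\,(B(t)-1).$$
With $G=B-1$ and $\gamma=B''(0)/\beta^2$, this reads $tG''=\gamma GG'$. One integration gives $tG'-G=\gamma G^2/2$, that is, $(t/G)'=-\gamma/2$. Since $t/G\to1/\beta$ as $t\to0$, the claim follows with $\sigma=\beta\gamma/2$. $\square$

We apply this lemma to periodic orbits that follow a homoclinic orbit, written in a linearizing coordinate. That device is used for other multiplier rigidity problems in [17,18]. The last step of the proof is a direct argument for a special case of Ritt's classification of periodic Poincaré functions [19].

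**Theorem 3** (rigidity). *Let $r$ be a stochastic parameter. The binary symbolic dynamics of the logistic map is reversible if and only if $r=4$.*

*Proof –* At $r=4$ the symbols are fair coin tosses, by the conjugacy with the tent map. Conversely, assume reversibility.

*Step 1: two mirror homoclinic orbits.* Choose a good word $a$. By Lemma 3 we may put $\alpha=1/\lambda_a=1/\lambda_{\tilde a}$, which is real with $0<|\alpha|<1$.

Linearization at a repelling point [20] provides an entire function $L$, real on $\mathbb R$, with $L(0)=x_a$, $L'(0)\ne0$ and
$$f^{|a|}(L(z))=L(z/\alpha).\tag{5}$$
Let $\tilde L$ be the corresponding function at $x_{\tilde a}$. Each may be rescaled by a nonzero real factor in its argument.

By (F3), there is a point $q\ne x_a$ of $\Lambda$, arbitrarily close to $x_a$, that lands on $x_a$ after a number of steps divisible by $|a|$. Its orbit avoids $c$ because $a$ is good. Its itinerary is $ba^\infty$, where $|b|$ is a multiple of $|a|$ and $b$ is not a power of $a$.

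The points $g_a^n(q)$ also lie in $\Lambda$, so $p(a^nba^{n'})>0$ for all $n,n'$. By reversibility, the same holds for $\tilde a^{n}\tilde b\tilde a^{n'}$. Nested cylinders then give points of $\Lambda$ with itineraries $\tilde a^n\tilde b\tilde a^\infty$. These points differ from $x_{\tilde a}$, land on it, and have orbits avoiding $c$.

Replace $b$ by $a^nba^n$ for a large $n$. The points $q$ and $\tilde q$ with itineraries $ba^\infty$ and $\tilde b\tilde a^\infty$ are now as close as we wish to $x_a$ and $x_{\tilde a}$, and distinct from them. Rescale so that $L(1)=q$ and $\tilde L(1)=\tilde q$. We may assume that $L$ and $\tilde L$ are injective on $|z|<2$, and that there they conjugate $z\mapsto\alpha z$ to the holomorphic extensions of $g_a$ and $g_{\tilde a}$.

The germs
$$B=L^{-1}\circ g_b\circ L,\qquad \tilde B=\tilde L^{-1}\circ g_{\tilde b}\circ\tilde L$$
are then holomorphic and real at $0$, with value $1$ and nonzero derivative.

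*Step 2: $B$ is a Möbius map.* Take $t_j=\alpha^{n_j}$ with $n_1,n_2,n_3$ large, and solve (4). The point $L(z_1)$ is periodic with itinerary $W^\infty$, where
$$W=a^{n_1}b\,a^{n_2}b\,a^{n_3}b.$$
It is close to $x_a$, so it lies in $\Lambda$. Since only finitely many periodic points are excluded and $x_a$ is not among them, $W$ is good. The chain rule gives
$$1/\lambda_W=t_1t_2t_3\,M_B(t_1,t_2,t_3).$$
The word $\tilde W$ is a cyclic shift of $\tilde a^{n_1}\tilde b\,\tilde a^{n_3}\tilde b\,\tilde a^{n_2}\tilde b$. In the same way,
$$1/\lambda_{\tilde W}=t_1t_2t_3\,M_{\tilde B}(t_1,t_3,t_2).$$
By Lemma 3, the two functions $M$ agree at all these points. Applying the identity theorem in each variable, they agree near the origin. Lemma 4 gives $B(z)=1+\beta z/(1-\sigma z)$.

*Step 3: $L$ has a real period.* The identity $f^{|b|}(L(B(z)))=L(z)$ holds near $0$, and hence wherever $B$ is finite. If $\sigma\ne0$, letting $z\to1/\sigma$ shows that the nonconstant entire function $f^{|b|}\circ L$ is bounded near infinity. This contradicts Liouville's theorem. Thus $\sigma=0$ and
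$$f^{|b|}(L(z))=L\big((z-1)/\beta\big).\tag{6}$$
The maps $f^{|a|}$ and $f^{|b|}$ commute. Applying (5) and (6) in both orders gives
$$L\Big(\frac{z-1}{\alpha\beta}\Big)=L\Big(\frac{z-\alpha}{\alpha\beta}\Big).$$
So $L$ has the nonzero real period $\tau=(1-\alpha)/(\alpha\beta)$.

*Step 4: $r=4$.* Let $K$ be the compact set of complex points with bounded orbit under $f$, and let $E=L^{-1}(K)$. The set $E$ is closed, $\tau$-periodic and symmetric under complex conjugation. Since $f^{-1}(K)=K$, equation (5) shows that $\alpha E=E$. Hence $E$ is invariant under translation by every $\alpha^n\tau$. These numbers generate a dense subgroup of $\mathbb R$, so $E$ is a union of horizontal lines.

Suppose that $r<4$. The two solutions of $f(z)=1$ are then non-real, and they belong to $K$ because $f(1)=f(0)=0$. By Picard's theorem, $L$ takes one of these two values at some point $z_0$, which is necessarily non-real. Therefore $E$ contains the lines
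$$\operatorname{Im}z=\pm|\alpha|^{-n}\operatorname{Im}z_0,\qquad n\ge0.$$
On these lines $|L|\le\max_{\zeta\in K}|\zeta|$. By periodicity and the maximum principle, the same bound holds in the strip between each pair of lines. The strips exhaust $\mathbb C$, so $L$ is constant. This is a contradiction, and hence $r=4$. $\square$

Forbidden words alone could not prove Theorem 3. At the band-merging parameter $r\approx3.678$, which is stochastic, every second symbol is $1$ and the remaining symbols are unrestricted. The set of allowed words is closed under reversal, so Scenario 1 of [4] never occurs. Theorem 3 shows that some allowed word and its mirror image nevertheless have different frequencies, which is their Scenario 2.

## V. Discussion

The results give four messages for the analysis of TI in symbolic data.

*i)* The binary no-go theorem is the first member of an infinite family. The $k$-th symbol cannot turn a negative result into a positive one on words shorter than $\ell(k)$. By Theorem 2, this is the only constraint that holds for all stationary processes.

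*ii)* Three symbols, suitably chosen, detect every asymmetry of pairs, but can miss asymmetries of triples. For words of length $m$, the exact requirement is $m+1$ symbols when $m\equiv2,3\pmod4$ and $m$ symbols otherwise.

*iii)* No fixed alphabet size is safe. A finite-state hidden Markov process can be irreversible while appearing i.i.d. under every partition into $k$ cells, at every word length.

*iv)* For the logistic family with its standard partition, $r=4$ is the only stochastic parameter at which the arrow of time disappears. At every other stochastic parameter, a small measured irreversibility reflects a weak asymmetry or one confined to longer words. Our proof does not bound the size of that asymmetry or the word length at which it first appears, and it does not cover other thresholds. These questions remain open.
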